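\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{On complete gradient shrinking $\rho$-Einstein solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove optimal bounds for the scalar curvature and for the gradient of the potential function of a complete noncompact gradient shrinking $\rho$-Einstein soliton with $0<\rho<1/2(n-1)$, under no curvature assumption. Unless it is a cylinder, such a soliton has one end and strictly mean convex level sets. The same is true of Ricci shrinkers whose scalar curvature is locally constant on the level sets of the potential. As an application, we obtain growth estimates for the potential and for the volume that are exact on every rigid soliton, including in the Schouten case. Examples show that the main theorem fails for every $\rho\notin[0,1/2(n-1)]$.
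\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $(M^n,g)$, $n\geq3$, be a connected Riemannian manifold with Ricci tensor $Ric$ and scalar curvature $R$, and let $\rho\in\R$. A {\it gradient $\rho$-Einstein soliton} $(M^n,g,f,\lambda)$ is a solution of
\begin{equation}\label{fundeq}
Ric+\nabla\nabla f=\mu g,\qquad \mu=\rho R+\lambda,
\end{equation}
where $f\in C^\infty(M)$ is the {\it potential function} and $\lambda$ is a constant. It is {\it shrinking} when $\lambda>0$. The value $\rho=0$ gives Ricci solitons and the value $\rho=1/2(n-1)$ gives {\it Schouten solitons}. Throughout the paper we write
\[
\nu=n-1,\qquad \kappa=1-2\nu\rho,\qquad \beta=1-\nu\rho=\frac{1+\kappa}{2}.
\]

These solitons were introduced by Catino and Mazzieri \cite{catino}. They generate self-similar solutions of the Ricci--Bourguignon flow \cite{catino1}, which is solvable for a short time on closed manifolds if $\kappa>0$ \cite{catino2} and also if $\kappa=0$ \cite{catman}. We call a soliton {\it radial} if $dR\wedge df=0$. By \cite{catino}, this is automatic when $\rho\neq0$. When $\rho=0$ it holds, for instance, if $g$ and $f$ are invariant under a group whose generic orbits are hypersurfaces.

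The basic examples are the {\it rigid} ones \cite{petersen}, namely the quotients of $N^k\times\R^{n-k}$ with $N$ Einstein and
\[
\mu=\frac{\lambda}{1-k\rho},\qquad R=k\mu,\qquad f=\frac{\mu}{2}\|x\|^2,\quad x\in\R^{n-k}.
\]
A rigid soliton with $k=n-1$ will be called a {\it cylinder}. Its scalar curvature is $\nu\lambda/\beta$.

For a Ricci soliton, the function $R+|\nabla f|^2-2\lambda f$ is constant. This identity of Hamilton underlies the growth estimates of Cao and Zhou \cite{caozhou}, and it is lost when $\rho\neq0$. Borges \cite{borges} found a substitute in the Schouten case. He proved that on a complete noncompact shrinking Schouten soliton $f$ has a minimum $f_0$ and
\begin{equation}\label{schouten}
0\leq R\leq2(n-1)\lambda,\qquad 2\lambda(f-f_0)\leq|\nabla f|^2\leq4\lambda(f-f_0),
\end{equation}
and he expected a similar result for other values of $\rho$. For $0<\rho<1/2(n-1)$, estimates of this type were obtained in \cite{catino1} under curvature assumptions. Our main result covers the whole interval between the Ricci and the Schouten cases with no such assumption.

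\begin{theorem}\label{main}
Let $(M^n,g,f,\lambda)$ be a complete noncompact shrinking $\rho$-Einstein soliton with $0\leq\rho<1/2(n-1)$, assumed radial if $\rho=0$. Then $f$ is proper, each of its critical points is a global minimum, and $R$ takes a single value $R_0$ on the minimum set. If $f_0=\min_Mf$, then
\begin{equation}\label{scalar}
0\leq R\leq\frac{(n-1)\lambda}{1-(n-1)\rho},
\end{equation}
\begin{equation}\label{gradient}
2\lambda(f-f_0)\leq|\nabla f|^2+\kappa(R-R_0)\leq\frac{2\lambda}{1-(n-1)\rho}(f-f_0).
\end{equation}
Unless $M$ is a cylinder, the upper bound in \eqref{scalar} is strict at every point, the regular level sets of $f$ are connected and have positive mean curvature, and $M$ has exactly one end.
\end{theorem}

The lower bounds are attained by the Gaussian soliton and the upper bounds by cylinders. At $\rho=0$ the estimate \eqref{gradient} is Hamilton's identity, and at $\rho=1/2(n-1)$ the two estimates turn into \eqref{schouten}. On a compact soliton one has $R\geq n\lambda/(1-n\rho)$ at a maximum of $f$. So \eqref{scalar} also separates the noncompact solitons from the compact ones.

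For Ricci shrinkers normalized by $\lambda=1/2$, Theorem \ref{main} says that a radial noncompact one has $R\leq(n-1)/2$, and has one end unless it is a cylinder. The bound needs the radial hypothesis, as the product of a line with a compact non-Einstein shrinker shows. For related results we refer to \cite{kotschwar} for the rotationally symmetric case, to \cite{dhw} for cohomogeneity one, to \cite{munwang} for ends, and to \cite{ouwu} for rigidity under bounds on $R$.

The difficulty in passing from $\kappa=0$ to $\kappa>0$ is that $Ric(\nabla f,\cdot)$ no longer vanishes, so $|\nabla f|^2$ does not satisfy the scalar differential inequality used in \cite{borges}. We keep the idea of working along the integral curves of $\nabla f$, but we study a system that also involves the mean curvature of the level sets. The main step is Lemma \ref{key}, which exhibits a forward invariant region of this system that a complete soliton cannot enter.

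The next theorem concerns growth. It includes the Schouten case.

\begin{theorem}\label{growth}
Let $(M^n,g,f,\lambda)$ be a complete noncompact shrinking $\rho$-Einstein soliton with $0\leq\rho\leq1/2(n-1)$, assumed radial if $\rho=0$. Let $q\in M$, $\delta=\inf_MR$ and $\theta=\sup_MR$. There are positive constants $A,C_1,C_2$ such that
\begin{equation}\label{potential}
\frac{\lambda+\rho\delta}{2}\,(d(x,q)-A)^2\leq f(x)-f_0\leq\frac{\lambda+\rho\theta}{2}\,(d(x,q)+A)^2
\end{equation}
whenever $d(x,q)\geq A$, and
\begin{equation}\label{volume}
C_1\,r^{\,n-\frac{\theta}{\lambda+\rho\theta}}\leq vol(B_r(q))\leq C_2\,r^{\,n-\frac{\delta}{\lambda+\rho\delta}}
\end{equation}
whenever $r\geq A$. In particular, the volume growth is at least linear and at most Euclidean.
\end{theorem}

On a rigid soliton both leading coefficients in \eqref{potential} equal $\mu/2$ and both exponents in \eqref{volume} equal $n-k$. For Schouten solitons this sharpens \cite{borges}, where the two exponents are $n/2$ and $n$ on the Gaussian soliton, and $1$ and $2$ on a cylinder.

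Catino, Mazzieri and Mongodi \cite{catino1} proved the following statement assuming in addition that the curvature is bounded and that $Ric\geq0$.

\begin{corollary}\label{rigid}
In the setting of Theorem \ref{main}, suppose that every plane containing $\nabla f$ has nonnegative sectional curvature. Then the soliton is rigid.
\end{corollary}

Finally, the range of $\rho$ cannot be enlarged beyond the Schouten value or below zero.

\begin{theorem}\label{examples}
Let $n\geq3$ and $\lambda>0$.
\begin{enumerate}
\item For every $\rho<0$ there is a complete shrinking $\rho$-Einstein soliton on $\R\times\mathbb S^{n-1}$ which is not a cylinder.
\item For every $\rho>1/2(n-1)$ there is a complete noncompact shrinking $\rho$-Einstein soliton with $R<0$ somewhere.
\end{enumerate}
\end{theorem}

Let us say what is not proved here. We do not treat expanding solitons, and for $\rho<0$ we do not decide whether $R$ must be bounded. Nor do we settle the classification problem that motivated \cite{borges}. It contains Cao's conjecture on Ricci shrinkers of constant scalar curvature, for which we refer to \cite{chengzhou,horacio,lloqwz}.

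The paper has four more sections. Section \ref{prelim} derives the system along the integral curves of $\nabla f$ and proves two lemmas about it. Section \ref{behavior} contains the proofs of Theorem \ref{main} and Corollary \ref{rigid}. Theorem \ref{growth} is proved in Section \ref{growthsec} and Theorem \ref{examples} in Section \ref{examplesec}.

\section{Preliminary Results}\label{prelim}

In this section and the next, $(M^n,g,f,\lambda)$ is as in Theorem \ref{main}. Thus
\[
0<\kappa\leq1,\qquad \beta>\frac12,\qquad \rho<\frac1n.
\]
The function $f$ is not constant, for otherwise $M$ would be Einstein with positive scalar curvature, hence compact. We need the following facts.

\begin{proposition}[\cite{catino}]
The metric $g$ and the function $f$ are real analytic in harmonic coordinates, and
\begin{equation}\label{basic}
\Delta f=n\mu-R=n\lambda-(1-n\rho)R,\qquad \kappa\nabla R=2Ric(\nabla f).
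\end{equation}
\end{proposition}

The two identities are the trace and the divergence of \eqref{fundeq}. They give
\begin{equation}\label{hamilton}
\nabla\left(|\nabla f|^2+\kappa R\right)=2\mu\nabla f.
\end{equation}
Hence $\mu\,df$ is closed, which is why the soliton is radial when $\rho\neq0$. Near a regular point of $f$, it follows that $R$, $|\nabla f|^2$ and $\Delta f$ are functions of $f$. In particular, the level sets are parallel and the integral curves of $\nabla f/|\nabla f|$ are geodesics.

By a {\it normal geodesic} we mean a unit speed geodesic $\gamma:\R\to M$ that is tangent to $\nabla f$ at some regular point. By analyticity, $\nabla f=p\gamma'$ along all of $\gamma$, where $p=(f\circ\gamma)'$. We regard $f$, $R$ and $\mu$ as functions of the parameter $r$ of $\gamma$, and we set
\[
Q=Ric(\gamma',\gamma'),\qquad V=\nu\lambda-\beta R.
\]
All these functions are analytic on $\R$. Where $p\neq0$, let $S$ be the shape operator of the level set with respect to $\gamma'$, so that $pS$ is the restriction of $\nabla\nabla f$, and put $H=\operatorname{tr}S$ and $K=|S|^2$.

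\begin{proposition}\label{system}
Along a normal geodesic, wherever $p\neq0$,
\begin{equation}\label{ode}
p'=\mu-Q,\qquad \kappa R'=2pQ,\qquad Hp=V+Q,\qquad H'=-K-Q,
\end{equation}
and $K\geq H^2/\nu$. Consequently,
\begin{align}
(p-H)'&=\mu+K,\label{weighted}\\
Q'&=\left(\frac p\kappa-H\right)Q+H\mu-Kp,\label{Qeq}
\end{align}
and, where $p>0$,
\begin{equation}\label{Qineq}
Q'\leq\left(\frac p\kappa-\frac{nH}{\nu}\right)Q+\frac{HR}{\nu}.
\end{equation}
\end{proposition}
\begin{proof}
The first equation in \eqref{ode} is \eqref{fundeq} evaluated on $\gamma'$. The second and third follow from \eqref{basic} and $\Delta f=p'+Hp$. The fourth is the traced Riccati equation. Subtracting the fourth from the first gives \eqref{weighted}. Differentiating $Q=Hp-V$ and using $2\beta=1+\kappa$ gives \eqref{Qeq}. Finally, if $p>0$, then
\[
H\mu-Kp\leq\frac H\nu(\nu\mu-Hp)=\frac H\nu(R-Q),
\]
which proves \eqref{Qineq}.
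\end{proof}

The functions $H=(V+Q)/p$ and $K=-H'-Q$ are meromorphic on $\R$. The relations \eqref{ode}--\eqref{Qeq} and $K\geq H^2/\nu$ therefore persist at those zeros of $p$ which are not poles of $H$. Reversing $\gamma$ changes the signs of $p$ and $H$ and preserves these relations.

Our first lemma gives the sign of the scalar curvature.

\begin{lemma}\label{positive}
$R\geq0$ on $M$.
\end{lemma}
\begin{proof}
Regular points are dense. So suppose that $R(r_1)<0$ and $p(r_1)>0$ on some normal geodesic, and let $(a,b)$ be the maximal interval containing $r_1$ on which $p>0$. Put $\Theta(r)=\exp\int_{r_1}^rH$. At a point of $(a,b)$ with $R<0$ and $Q=0$ we have $Hp=V>0$, and \eqref{Qineq} gives
\begin{equation}\label{crossing}
Q'<0.
\end{equation}

Suppose that $Q(r_1)>0$. By \eqref{crossing} and $\kappa R'=2pQ$, we have $Q>0$ and $R<0$ on $(a,r_1]$. There $Hp>\nu\lambda$ and $H'\leq-H^2/\nu$, so $a$ is finite. Since $p(a)=0$, we have $H\geq c/(r-a)$ near $a$, and $\Theta\to0$ as $r\to a$. By \eqref{Qineq},
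\[
\left(Q\,\Theta^{n/\nu}e^{-f/\kappa}\right)'\leq\frac{HR}{\nu}\,\Theta^{n/\nu}e^{-f/\kappa}<0.
\]
The function in parentheses is thus positive and decreasing, yet it tends to $0$ at $a$. This is impossible.

Suppose now that $Q(r_1)\leq0$. By \eqref{crossing}, $Q<0$ and $R<0$ on $(r_1,b)$. There $(\Theta p)'=\Theta\Delta f>0$. If $b$ were finite, then $H$, and hence $\Theta$, would be bounded above on $[r_1,b)$ by \eqref{weighted}, and $p$ could not tend to $0$. So $b=\infty$. The ratio $\sigma=Q/R$ is positive on $(r_1,\infty)$ and, by \eqref{Qineq},
\[
\sigma'\geq\frac p\kappa\,\sigma(1-2\sigma)+\frac H\nu(1-n\sigma).
\]
Fix $\sigma_0\in(\rho,1/n)$. Where $\sigma\leq\sigma_0$ we have $Hp=\nu\lambda+(\beta-\sigma)|R|\geq\nu\lambda$, so
\[
\sigma'\geq c\left(p\sigma+\frac1p\right)\geq2c\sqrt\sigma
\]
for a constant $c>0$. Therefore $\sigma\geq\sigma_0$ for all large $r$. For such $r$, the function $y=|R|$ satisfies $p'=\lambda+(\sigma-\rho)y\geq c_1y$ and $y'\geq c_1py$ with $c_1>0$. Hence
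\[
(py)'\geq c_1(y^2+p^2y)\geq c_1(py)^{4/3},
\]
and $py$ blows up at a finite value of $r$. This contradicts completeness.
\end{proof}

From now on $\mu\geq\lambda$. The next lemma is the main tool of the paper.

\begin{lemma}\label{key}
At a point of a normal geodesic where $p\geq0$ and $H$ is finite and nonpositive, one has $Q\geq0$.
\end{lemma}
\begin{proof}
Consider the function
\[
J=Q(p-H)+H\mu,
\]
and let $\omega=1/\kappa-1\geq0$. Equation \eqref{Qeq} and the identity $\mu'=\rho R'$ read
\begin{equation}\label{QJ}
Q'=J+\omega pQ-Kp,\qquad \mu'=\frac{\omega}{\nu}\,pQ.
\end{equation}
By \eqref{ode} and \eqref{weighted}, $J'=Q'(p-H)-Kp'+H\mu'$. Substituting \eqref{QJ}, we obtain
\begin{equation}\label{Jeq}
J'=(p-H)J+\omega pQ\,\frac{(\nu-1)(p-H)+p}{\nu}-K\big(p(p-H)+p'\big).
\end{equation}

Suppose that $p\geq0$, $H\leq0$ and $Q<0$ at $r_1$. Then $p-H\geq0$ and $J\leq0$ at $r_1$. Let $[r_1,r_2)$ be the maximal interval on which $Q<0$. On it $p'=\mu-Q>0$, so $p>0$ and $H$ is finite for $r>r_1$. Also $p-H\geq0$ by \eqref{weighted}. The last two terms of \eqref{Jeq} are therefore nonpositive. Hence $J'\leq(p-H)J$, and $J\leq0$ on $[r_1,r_2)$.

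Now \eqref{QJ} gives $Q'\leq0$. It follows that $r_2=\infty$ and $Q\leq Q(r_1)<0$. Since $p$ is positive and increasing, $\kappa R'=2pQ$ forces $R\to-\infty$, contrary to Lemma \ref{positive}.
\end{proof}

In particular,
\begin{equation}\label{riccati}
H'\leq-\frac{H^2}{\nu}\qquad\text{wherever }p\geq0\text{ and }H\leq0.
\end{equation}

\section{Behavior of $f$ and Proof of Theorem \ref{main}}\label{behavior}

We begin with the second variation argument of Cao and Zhou \cite{caozhou}.

\begin{lemma}\label{second}
Given $q\in M$, there is a constant $C$ such that, for all $x\in M$,
\[
\sup_{B_1(x)}|\nabla f|\geq\lambda\,d(x,q)-C.
\]
\end{lemma}
\begin{proof}
We may assume that $l=d(x,q)>2$. Along a minimizing geodesic $c:[0,l]\to M$ from $q$ to $x$, take $\varphi(s)=\min\{s,1,l-s\}$. The second variation formula and $Ric\geq\lambda g-\nabla\nabla f$ give
\[
2\nu\geq\int_0^l\varphi^2Ric(c',c')\,ds\geq\lambda(l-2)+2\int_0^l\varphi\varphi'\,(f\circ c)'\,ds.
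\]
The last term is at least $-\sup_{B_1(q)}|\nabla f|-\sup_{B_1(x)}|\nabla f|$.
\end{proof}

A priori, $f$ may have several critical hypersurfaces, and its level sets may be disconnected or noncompact. The next proposition shows that a single normal geodesic still describes the whole manifold.

\begin{proposition}\label{profile}
There are a connected dense open set $M^\circ\subset M$ containing all regular points of $f$, a normal geodesic $\gamma$, and a maximal open interval $I$ free of poles of $H$, with the following property. For every $x\in M^\circ$ there is $r\in I$ such that
\[
f(x)=f(r),\qquad R(x)=R(r),\qquad |\nabla f|(x)=|p(r)|,
\]
and the level set through $x$ has mean curvature $H(r)$ for a suitable unit normal. This normal is $\nabla f/|\nabla f|$ if $p(r)>0$.
\end{proposition}
\begin{proof}
The critical set $\mathcal C$ of $f$ is a proper analytic subset of $M$. Let $\mathcal C_1$ consist of the points of $\mathcal C$ at which $\nabla\nabla f\neq0$ and near which $\mathcal C$ is an analytic hypersurface. By \eqref{basic},
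\[
\Delta\nabla f=\nabla\Delta f+Ric(\nabla f)=\left(1-\frac{2(1-n\rho)}{\kappa}\right)Ric(\nabla f).
\]
By uniqueness in the Cauchy--Kovalevskaya theorem, $\nabla f$ and $\nabla\nabla f$ cannot both vanish on a piece of analytic hypersurface. So the closed set $\mathcal C\setminus\mathcal C_1$ is contained in a locally finite union of submanifolds of codimension at least two. Its complement $M^\circ$ is connected and dense.

Near a point of $\mathcal C_1$ we can write $f=c\pm s^2$, with $s$ analytic and $ds\neq0$. Hence the level sets of $f$ form an analytic foliation of $M^\circ$. By continuity, also across $\mathcal C_1$, its leaves are parallel, and $R$ and the mean curvature are constant on them. The signed distance to a leaf is locally defined up to $r\mapsto\pm r+c$. It therefore defines an analytic function $r$ with $|\nabla r|=1$ on the universal cover of $M^\circ$.

Take a regular point and the normal geodesic $\gamma$ through it, parametrized by $r$. Near that point, $f$, $R$ and the mean curvature of the leaves equal $f(r)$, $R(r)$ and $H(r)$. By analytic continuation this holds on the whole cover. In particular, the image of $r$ is an interval that contains no pole of $H$. Let $I$ be the maximal such interval containing it.
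\end{proof}

We can now prove our main result.

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Let $M^\circ$, $\gamma$ and $I$ be given by Proposition \ref{profile}. Since $M$ is noncompact, Lemma \ref{second} shows that $p$ is unbounded on $I$. So $I$ is unbounded and, reversing $\gamma$ if necessary, we may assume that it contains all large $r$.

\begin{itemize}
\item {\bf The level sets are mean convex.}

Let $G=p-H$. By \eqref{weighted}, $G'\geq\lambda+H^2/\nu$ on $I$, so $G>0$ on some interval $[r_1,\infty)$. Consider
\[
h=\min\{G,-H\},
\]
which equals $-H$ where $p\geq0$ and equals $G$ where $p\leq0$. Where $h>0$ we have $h'\geq h^2/\nu$ almost everywhere. Indeed, if $p\geq0$ this is \eqref{riccati}, and if $p\leq0$ it follows from $|H|\geq G$. As $h$ cannot blow up on $[r_1,\infty)$, we conclude that $h\leq0$ there. That is, $H\geq0$ and $p=G+H>0$ on $[r_1,\infty)$.

Let $(a,\infty)\subset I$ be the maximal interval on which $p>0$. By \eqref{riccati}, $H\geq0$ on all of it. If $a=-\infty$, then $G<0$ for $r$ near $-\infty$. There $H>|G|$, so $G'\geq G^2/\nu$, and $G$ blows up backwards at a finite value of $r$. Hence $a$ is finite, and we translate $r$ so that $a=0$.

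\item {\bf The upper bound for $R$ along $[0,\infty)$.}

Suppose that $V(r_2)<0$ for some $r_2>0$. As long as $V<0$ we have $Q=Hp-V\geq-V>0$, so $V$ decreases. Thus $Q\geq-V(r_2)>0$ on $[r_2,\infty)$. Then $H'\leq-Q$ contradicts $H\geq0$. Therefore $V\geq0$ on $[0,\infty)$.

Suppose next that $V$ vanishes at some point of $[0,\infty)$. Since
\[
V'=\frac{2\beta}{\kappa}\,p\,(V-Hp)\leq\frac{2\beta}{\kappa}\,pV,
\]
it vanishes from that point on, and so $R\equiv\nu\lambda/\beta$ on $M$ by analyticity. By \eqref{ode}, $Q=H=K=0$ along every normal geodesic. Thus $S=0$, and the Riccati equation gives $Rm(\cdot,\nabla f)\nabla f=0$. Now $M$ is a radially flat Ricci soliton with constant scalar curvature $\nu\mu$. By \cite[Theorem 1.2]{petersen}, such a soliton is rigid, so $M$ is a cylinder. All the assertions hold in this case. From now on we assume that
\[
V>0\quad\text{on }[0,\infty).
\]

\item {\bf There is no critical hypersurface.}

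Suppose that $0\in I$. Then $p(0)=0$ and $H(0)$ is finite, so $Q(0)=-V(0)<0$. For one of the two orientations of $\gamma$ we have $H(0)\leq0$, which contradicts Lemma \ref{key}. Hence $I=(0,\infty)$.

It follows that $M^\circ$ is exactly the set of regular points, and that $0\leq R<\nu\lambda/\beta$ on it. Moreover $H>0$ on $I$. Indeed, at a zero of $H$ we would have $Q=-V<0$, again contradicting Lemma \ref{key}.

\item {\bf Proof of \eqref{scalar} and \eqref{gradient}.}

Estimate \eqref{scalar} now holds on $M$ by density, and it gives $\lambda\leq\mu\leq\lambda/\beta$. Let $f_0$ and $R_0$ be the values of $f$ and $R$ at $\gamma(0)$. Integrating \eqref{hamilton} along $\gamma$, we get
\begin{equation}\label{integrated}
p(r)^2+\kappa(R(r)-R_0)=2\int_0^r\mu\,p\,dr.
\end{equation}
This proves \eqref{gradient} on $M^\circ$, and hence on $M$.

Since $p$ is unbounded on $I$, \eqref{gradient} shows that the increasing function $f(r)$ is unbounded, and then that $p\to\infty$ as $r\to\infty$. A critical point of $f$ is a limit of points of $M^\circ$ along which $p\to0$, that is, along which $r\to0$. So at every critical point $f=f_0=\min_Mf$ and $R=R_0<\nu\lambda/\beta$.

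\item {\bf Properness and ends.}

By \eqref{scalar} and \eqref{gradient}, the function $\sqrt{f-f_0+1}$ is Lipschitz and bounds $|\nabla f|$ up to a constant factor. Lemma \ref{second} then shows that $f$ is proper. The flow of $\nabla f/|\nabla f|$ identifies $M^\circ$ with the product of $(0,\infty)$ and any regular level set. As $M^\circ$ is connected, so are the regular level sets, and $M$ has one end.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{rigid}}]
We may assume that $M$ is not a cylinder. Take any normal geodesic, parametrized so that it leaves the minimum set at $r=0$. By hypothesis, $S'+S^2\leq0$ on $(0,\infty)$. Since $S$ is finite on this interval, Riccati comparison gives $0\leq S\leq1/r$.

Also $Q\geq0$, so $R$ and $\mu$ are nondecreasing and $p'\leq\mu$. Hence $p\leq\mu r$, and $Kp\leq Hp/r\leq H\mu$. Now \eqref{Qeq} gives
\[
Q'\geq\left(\frac p\kappa-\frac\nu r\right)Q.
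\]
If $Q$ were positive somewhere, it would stay positive and eventually increase. Then $R$ would be unbounded, contrary to \eqref{scalar}. So $Q\equiv0$. Thus $R$ is constant and the radial sectional curvatures vanish, and the soliton is rigid by \cite[Theorem 1.2]{petersen}.
\end{proof}

\section{Growth Estimates}\label{growthsec}

As in \cite{caozhou,borges}, the volume estimate comes from integrating $\Delta f$ over the sublevel sets of $f$. The exponents become exact because we keep track of $\mu$ in the gradient estimate.

\begin{proof}[{\bf Proof of Theorem \ref{growth}}]
Write $\mu_\delta=\lambda+\rho\delta$ and $\mu_\theta=\lambda+\rho\theta$. We claim that $f$ is proper and that, for some constant $C$,
\begin{equation}\label{twosided}
2\mu_\delta(f-f_0)-C\leq|\nabla f|^2\leq2\mu_\theta(f-f_0)+C.
\end{equation}
If $\kappa>0$, this follows from Theorem \ref{main} and \eqref{integrated}, and it is clear for cylinders. If $\kappa=0$, it is shown in \cite{borges} that $f$ is proper, that its critical points are minima, and that the integral curve of $\nabla f$ through a regular point issues from a minimum. Integrating \eqref{hamilton} along that curve gives \eqref{twosided} with $C=0$.

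\begin{itemize}
\item {\bf Proof of \eqref{potential}.}

Let $s=\sqrt{f-f_0}$. For a sufficiently large $s_0$, \eqref{twosided} gives
\[
\sqrt{\mu_\delta/2}-\frac{C}{s^2}\leq|\nabla s|\leq\sqrt{\mu_\theta/2}+\frac{C}{s^2}
\]
outside the compact set $D=\{s\leq s_0\}$. The second inequality shows that every curve from $D$ to $x$ has length at least $\sqrt{2/\mu_\theta}\,s(x)-C$. The first shows that the integral curve of $\nabla s$ from $D$ to $x$ has length at most $\sqrt{2/\mu_\delta}\,s(x)+C$. This proves \eqref{potential}.

\item {\bf Proof of \eqref{volume}.}

For $t>0$ let $D(t)=\{f-f_0\leq t\}$ and $W(t)=vol(D(t))$. The divergence theorem and the coarea formula give
\[
\int_{D(t)}\Delta f=\int_{\partial D(t)}|\nabla f|,\qquad W'(t)=\int_{\partial D(t)}\frac1{|\nabla f|}.
\]
By \eqref{basic}, $n\mu_\theta-\theta\leq\Delta f\leq n\mu_\delta-\delta$. Together with \eqref{twosided}, this yields
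\[
\frac{n\mu_\theta-\theta}{2\mu_\theta t+C}\leq\frac{W'(t)}{W(t)}\leq\frac{n\mu_\delta-\delta}{2\mu_\delta t-C}
\]
for large $t$. Integrating, we get
\[
c\,t^{(n-\theta/\mu_\theta)/2}\leq W(t)\leq c^{-1}t^{(n-\delta/\mu_\delta)/2}.
\]
By \eqref{potential}, $D(cr^2)\subset B_r(q)\subset D(c^{-1}r^2)$ for large $r$ and a suitable $c>0$, and \eqref{volume} follows. Finally, $0\leq\delta\leq\theta\leq\nu\lambda/\beta$ gives $\delta/\mu_\delta\geq0$ and $\theta/\mu_\theta\leq n-1$.\qedhere
\end{itemize}
\end{proof}

\section{Examples}\label{examplesec}

In this section $\lambda>0$, $\rho\leq1/n$ and $\kappa\neq0$. Put $R_c=\nu\lambda/\beta$. We consider \eqref{ode} with $K=H^2/\nu$, that is, the polynomial system
\begin{equation}\label{umbilic}
p'=\mu-Q,\qquad R'=\frac{2pQ}{\kappa},\qquad H'=-\frac{H^2}{\nu}-Q,\qquad Q=Hp-V,
\end{equation}
with initial data $p(0)=H(0)=0$ and $R(0)=R_0<R_c$. The functions $p$ and $H$ are odd and $R$ is even. For this system \eqref{Qineq} is an equality.

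\begin{lemma}\label{warped}
If $2\nu\lambda-\kappa R_0>0$ and the solution of \eqref{umbilic} is defined on $[0,\infty)$, then there is a complete shrinking $\rho$-Einstein soliton $dr^2+\phi(r)^2g_{\mathbb S^{n-1}}$ with $f'=p$ and scalar curvature $R$.
\end{lemma}
\begin{proof}
Let $E=R-2Q+(1-1/\nu)H^2$, so that $E(0)=2\nu\lambda-\kappa R_0>0$. The equality in \eqref{Qineq} gives $E'=-2HE/\nu$. Hence $E>0$, and $\phi=\sqrt{\nu(\nu-1)/E}$ satisfies $\phi'/\phi=H/\nu$. The Ricci tensor of the warped product has the radial eigenvalue $-\nu\phi''/\phi=Q$ and the tangential eigenvalue
\[
\frac E\nu+\frac Q\nu-\frac{(\nu-1)H^2}{\nu^2}=\frac{R-Q}{\nu}=\mu-\frac{Hp}{\nu}.
\]
Its scalar curvature is therefore $R$, and \eqref{fundeq} holds.
\end{proof}

\begin{lemma}\label{continuation}
As long as $R<R_c$, one has $p>0$ and $H>0$ for $r>0$. The solution can be continued as long as $R$ remains below $R_c$ and bounded from below. If $R$ first reaches $R_c$ at $r_1$, then $p(r_1)>0$ and $Q(r_1)>0$.
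\end{lemma}
\begin{proof}
Where $p=0$ and $R\leq R_c$ we have $p'=n\lambda-(1-n\rho)R>0$. Where $H=0$ and $R<R_c$ we have $H'=V>0$. This proves the first assertion and the inequality $p(r_1)>0$. It also gives $Q\geq-V$, so $p'$ and $H'$ are bounded above while $R$ is bounded. This proves the second assertion.

If $H(r_1)=0$, uniqueness would give $H\equiv0$ and $R\equiv R_c$, contrary to $R_0<R_c$. Hence $Q(r_1)=H(r_1)p(r_1)>0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{examples}}]
We treat the two statements in turn.
\begin{itemize}
\item {\bf The case $\rho<0$.}

Here $\kappa>1$. Let $R_0\in(0,R_c)$, and note that $\kappa R_0<2\beta R_c=2\nu\lambda$. Let $\mathcal A$ be the set of those $R_0$ for which $R$ first leaves $(0,R_c)$ through $0$, and $\mathcal B$ the set of those for which it first leaves through $R_c$.

An exit through $R_c$ is transversal by Lemma \ref{continuation}. So is an exit through $0$: the pair $(R,Q)$ solves a homogeneous linear system, so it cannot vanish at any point. Hence the disjoint sets $\mathcal A$ and $\mathcal B$ are open. For $R_0=0$ we have $R''(0)<0$, so $\mathcal A$ contains every small $R_0>0$.

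To see that $\mathcal B\neq\emptyset$, let $V(0)=\eta$ and $\mu_c=\lambda/\beta$. As $\eta\to0$ we have $H=\eta h+o(\eta)$ and $V=\eta v+o(\eta)$ on compact intervals, where
\[
v=h'+\mu_crh,\qquad h''=\frac{\mu_c}{\kappa}\,rh'-\mu_ch,\qquad h(0)=0,\quad h'(0)=1.
\]
With $w=e^{-\mu_cr^2/2\kappa}$, one computes
\[
\left(wr^2\Big(\frac hr\Big)'\right)'=-\mu_c\left(1-\frac1\kappa\right)wrh.
\]
If $h$ were positive on $(0,\infty)$, this would give $(h/r)'\leq-c/(wr^2)$ for $r\geq1$, and so $h/r\to-\infty$. Thus $h$ has a first positive zero, and there $v=h'<0$. It follows that $R_0\in\mathcal B$ when $\eta$ is small.

Since $(0,R_c)$ is connected, some $R_0$ lies in neither set. The corresponding solution is defined on $[0,\infty)$ and has $0<R<R_c$. By Lemma \ref{warped}, it gives a soliton with two ends which is not a cylinder.

\item {\bf The case $1/2(n-1)<\rho\leq1/n$.}

Here $\kappa<0$ and $n\beta\geq1$. Take $R_0=-B$, with $B>0$ so small that $2\nu\lambda+\kappa B>0$. The function $R$ never reaches $R_c$, because Lemma \ref{continuation} would give $R'<0$ at the first such point.

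We claim that $Z=Hp$ and $R$ satisfy $Z<\nu\lambda+\beta B$ and $R>-B$ for $r>0$. This is true for small $r$. At a first point with $Z=\nu\lambda+\beta B$ and $R\geq-B$, we would have $Q=\beta(R+B)\geq0$ and
\[
Z'=-pQ+\frac H\nu(R-nQ)\leq-\frac{HB}{\nu}<0.
\]
At a first point with $R=-B$ and $Z<\nu\lambda+\beta B$, we would have $Q<0$ and hence $R'>0$. Both are impossible, which proves the claim. By Lemmas \ref{continuation} and \ref{warped}, we obtain a complete soliton with $R(0)<0$.

\item {\bf The case $\rho>1/n$.}

Hyperbolic space with $R=n\lambda/(1-n\rho)<0$ and constant $f$ solves \eqref{fundeq}.\qedhere
\end{itemize}
\end{proof}

\end{document}
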